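\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{rema}[theo]{Remark}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\m}{{\cal M}}
\newcommand{\mo}{{\cal M}_0}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\cvd}{\ {\rule{0.5em}{0.5em}}\medskip}

\title{{\bf On Plane Fronted Waves of arbitrary growth.\\ Connecting geodesics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\small{\bf Abstract.}
The theorem of Candela, Flores and S\'anchez on the geodesic connectedness of plane fronted waves $\langle\cdot,\cdot\rangle_x+2\,du\,dv+H(x,u)\,du^2$ requires $-H$ to grow at most quadratically in $x$. Among vacuum pp-waves, this leaves only the plane waves. We prove connectedness in dimension four with no bound on the growth. A Ricci flat wave with complete wave front and $H$ independent of $u$ is geodesically connected if and only if it is not a non-flat plane wave. More generally, let the dominant part of $H$ be $\re(a(u)f(x))$, where $a$ has no zeros and $f$ is any entire function other than a polynomial of degree at most two. Then any two points on different wave fronts are joined by infinitely many spacelike geodesics. It follows that geodesic connectedness is Baire generic among all gravitational pp-waves. The proof combines Wiman--Valiron rescaling, an explicit isolating block and a shooting argument.}
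\end{quote}

\section{Introduction}

The purpose of this paper is to prove geodesic connectedness for gravitational waves whose profile grows faster than quadratically.

A {\em plane fronted wave} (PFW), in the sense of Candela, Flores and S\'anchez \cite{CFS}, is a product $\m=\mo\times\R^2$ with the Lorentzian metric
\begin{equation}\label{metric}
\langle\cdot,\cdot\rangle_x+2\,du\,dv+H(x,u)\,du^2 ,
\end{equation}
where $(\mo,\langle\cdot,\cdot\rangle_x)$ is a connected Riemannian manifold. All data will be smooth, and points are written $z=(x,v,u)$. The metric is Ricci flat exactly when $\mo$ is Ricci flat and $H$ is harmonic in $x$. If $\mo$ is the Euclidean plane, which we identify with $\C$, we speak of a {\em pp-wave}. A pp-wave is {\em gravitational} if it is Ricci flat, and it is a {\em plane wave} if each $H(\cdot,u)$ is a polynomial of degree at most two.

Plane waves focus geodesics, and for this reason they can fail to be geodesically connected \cite{Pe,EE}. The basic positive result is \cite[Theorem 4.3]{CFS} (see also the survey \cite{FS1}). It says that if $\mo$ is complete and
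\begin{equation}\label{old}
H\ge-\big(R_0\,d^2(x,\bar x)+R_1\,d^p(x,\bar x)+R_2\big),\quad p<2,\quad R_0(u_1-u_0)^2<\pi^2 ,
\end{equation}
on $\mo\times[u_0,u_1]$, then every point of the front $u=u_0$ is joined by a geodesic to every point of the front $u=u_1$. If $\mo$ is also non-contractible, there are infinitely many connecting geodesics.

A harmonic function on the plane with a quadratic lower bound is a polynomial of degree at most two. So (\ref{old}) applies to a gravitational pp-wave only where it is a plane wave. The later criteria for spacetimes with a lightlike or causal Killing field \cite{BCF,BC} require global hyperbolicity, whereas a gravitational pp-wave which is not a plane wave is not even distinguishing \cite{Ca2}. The variational results on superquadratic two-point problems in \cite{EGT,Bo} concern even potentials which are positive at infinity, and a non-constant harmonic potential is never of this kind. There has been decisive progress on the {\em completeness} of these waves: the Ehlers--Kundt conjecture was proved for polynomial profiles by Flores and S\'anchez \cite{FS2}, and disproved in general by Cairo \cite{Ca1}. By contrast, we know of no earlier proof of geodesic {\em connectedness} for a gravitational pp-wave which is not a plane wave, even for $H=\re x^3$.

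We will work with the following class of waves.

\begin{defi}\label{dom}
A pp-wave has a {\em dominant vacuum profile} on an open interval $J$ if
\[
H(x,u)=\re\big(a(u)f(x)\big)+B(x,u),\qquad (x,u)\in\C\times J,
\]
where:
\begin{enumerate}
\item[(i)] $f$ is entire and is not a polynomial of degree at most two;
\item[(ii)] $a:J\to\C\setminus\{0\}$ is smooth;
\item[(iii)] with $M(r)=\max_{|x|=r}|f'(x)|$, one has
$|\nabla_xB|+|\nabla_x\partial_uB|=o(M(|x|))$
as $|x|\to\infty$, locally uniformly in $u\in J$.
\end{enumerate}
\end{defi}
No growth bound or symmetry is imposed on $f$. The term $B$ need not be harmonic, so it may describe non-gravitational radiation.

Our main result (Theorem \ref{main}) is that, {\em in such a wave, any two points lying on different fronts $u_0,u_1\in J$ are joined by infinitely many spacelike geodesics}. Thus the existence and multiplicity conclusions of \cite[Theorem 4.3]{CFS} hold here without the quadratic bound, without any restriction on $u_1-u_0$, and with a contractible wave front. The paper is organized as follows.

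In Section \ref{s2} we study a particle in one valley of the model potentials $-\re q^n$ and $-\re e^q$, suitably normalized. A single conformal coordinate provides an explicit isolating block for all of them. Trajectories which stay in the block oscillate across the valley, at a rate which grows with the energy (Propositions \ref{walls}, \ref{confined}). Isolating blocks are due to Conley and Easton \cite{CE}. The bounded motions in the monkey saddle ($n=3$) were studied by Conley \cite{Co} and Rod \cite{Ro}, and Podolsk\'y and Vesel\'y \cite{PV} used this dynamics to exhibit chaos in pp-waves with $H=\re x^n$.

In Section \ref{s3} we show that, at suitable high energies, each wave of Definition \ref{dom} is a slowly varying perturbation of one of the models. For transcendental $f$ this rests on Wiman--Valiron theory in the form given by Macintyre \cite{Ma} (see also \cite{BRS}); we prove the version that we need.

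Section \ref{s4} deals with connecting geodesics. In Subsection \ref{s41} we shoot a particle from the first point into the block, keep it there for almost all the available time, and let it return. As its energy varies, the number of oscillations changes, and this forces the returning particle to sweep across the second point. Counting oscillations in this way is classical for scalar superlinear equations (see, e.g., \cite{Ha}). Subsection \ref{s42} treats the causal character of the geodesics. In Subsection \ref{s43} we determine exactly which four-dimensional, Ricci flat, $u$-independent PFWs with complete front are geodesically connected (Theorem \ref{class}). We also prove that connectedness is generic among all pp-waves with a given Ricci tensor (Theorem \ref{generic}).

The results are specific to dimension four, and the assumption $a\neq0$ cannot simply be dropped (Example \ref{sharp}). In particular, sandwich waves are not covered.

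\section{The model potentials}\label{s2}

Vectors of the plane, including gradients, are written as complex numbers, and a dot denotes $d/ds$. Fix $n\in\{3,4,\dots\}\cup\{\infty\}$ and put, with $1/\infty=0$,
\[
m=\frac52,\quad \alpha=\frac{\pi}{m},\quad \kappa=\frac mn,\quad b=1-\kappa\in\Big[\frac16,1\Big],\quad \gamma=\frac12-\frac1n>0 .
\]
Let $F(q)=(\kappa q)^n$ if $n<\infty$, let $F(q)=e^{mq}$ if $n=\infty$, and let $W=\re F$. The {\em model equation} and its conserved energy are
\begin{equation}\label{model}
\ddot q=\nabla W(q)=\overline{F'(q)},\qquad E=\tfrac12|\dot q|^2-W(q).
\end{equation}
On a sector (if $n<\infty$) or a horizontal band (if $n=\infty$) of the $q$-plane we use the conformal coordinate
\[
\zeta=\xi+i\eta=\rho e^{i\theta},\quad |\theta|<\frac\pi2,\qquad
q=\begin{cases}\zeta^\kappa/\kappa&\text{if } n<\infty,\\ \log\zeta&\text{if } n=\infty.\end{cases}
\]
A {\em state} is a pair $(q,\dot q)$ with $q$ in this region. In both cases $F=\zeta^m$ and $\dot q=\zeta^{-b}\dot\zeta$, so (\ref{model}) becomes
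\begin{equation}\label{zeta}
\ddot\zeta=b\,\frac{\dot\zeta^2}{\zeta}+m\rho^{2b}\,\bar\zeta^{\,m-1},\qquad |\dot q|^2=2(E+\rho^m\cos m\theta).
\end{equation}
If $\zeta(s)$ is a solution with energy $E$ and $t>0$, then $t^{1/m}\zeta(t^\gamma s)$ is a solution with energy $tE$. The function $P=\bar\zeta^{\,\kappa}\dot q=\rho^{2\kappa}\dot\zeta/\zeta$ satisfies $\dot P=\kappa|\dot q|^2+m\bar\zeta^{\,m}$. Hence, with $L=\im P=\rho^{2\kappa}\dot\theta$,
\begin{equation}\label{P}
\dot L=-m\rho^m\sin m\theta,\qquad \re\dot P=2\kappa E+(m+2\kappa)W .
\end{equation}

The {\em floor} $\theta=0$ and the {\em ridges} $\theta=\pm\alpha$ are straight axes of symmetry of $W$ in the $q$-plane. A solution tangent to one of them moves along it and is called {\em radial}. Let $E>0$ and let $\rho$ be initially increasing. On the floor, $\rho$ then increases to infinity. On a ridge, it increases until $\rho^m=E$, and afterwards the solution retraces its path.

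\begin{propo}\label{walls}
There is $C_0>1$ such that, at every state with $E>0$, the model equation satisfies:
\begin{enumerate}
\item[(i)] $\rho^m\le C_0(E+\xi^m)$;
\item[(ii)] if $\dot\xi=0$ and $\xi^m\le E/C_0$, then $\ddot\xi<0$;
\item[(iii)] if $\dot\xi=0$ and $\xi^m\ge C_0E$, then $\ddot\xi>0$.
\end{enumerate}
\end{propo}

\proof
(i) If $|\theta|\le\pi/3$, then $\rho\le2\xi$. Otherwise $5\pi/6<m|\theta|<5\pi/4$, so $\cos m\theta\le-1/\sqrt2$, and $|\dot q|^2\ge0$ gives $\rho^m\le\sqrt2E$.

When $\dot\xi=0$ we have $\dot\zeta^2=-\rho^{2b}|\dot q|^2$, and (\ref{zeta}) yields
\begin{equation}\label{xi}
\rho^{1-2b}\,\ddot\xi=m\rho^m\cos\frac{3\theta}{2}-b|\dot q|^2\cos\theta .
\end{equation}

(ii) The right-hand side is negative if $|\theta|>\pi/3$. If $|\theta|\le\pi/3$, it is at most $m\rho^m-b(E-\rho^m)\le\frac72(2\xi)^m-\frac16E$, which is negative for $C_0$ large.

(iii) The right-hand side of (\ref{xi}) equals
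\[
\rho^m\big[(m-2b)\cos m\theta\cos\theta+m\sin m\theta\sin\theta\big]-2bE\cos\theta .
\]
Since $m-2b\ge1/2$, the bracket is positive for $|m\theta|\le\pi/2$. Hence there is $c>0$ such that it is at least $c$ whenever $\cos m\theta\ge-c$ and $|\theta|<\pi/2$. Now $\cos m\theta\ge-E/\rho^m\ge-1/C_0$. For $C_0>2/c$ the expression is therefore at least $c\rho^m-2E>0$.
\cvd

A solution with $E>0$ is {\em confined} on an interval if $\xi$ stays in a compact subset of $]0,\infty[$ there. By (i), its states then remain in a compact set.

\begin{propo}\label{confined}
(a) If a solution is confined on a half-line, then $(\eta,\dot\eta)\ne(0,0)$ there. If it is confined on $]-\infty,0]$ and $|\theta(0)|\ge\alpha$, then $\theta(0)\dot\theta(0)>0$.

(b) There are $C_1,c_1,c_2>0$ such that every solution confined on $\R$ has the following properties: $\rho^m\le C_1E$; the function $\eta$ has at most one zero in each closed interval of length $c_1E^{-\gamma}$; and $\eta$ takes both signs in each interval of length $c_2E^{-\gamma}$.
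\end{propo}

\proof
(a) A confined radial solution would have bounded speed, and an acceleration of constant direction bounded away from zero. This is impossible on a half-line, and the first claim follows.

For the second, suppose by symmetry that $\theta(0)\ge\alpha$ and $\dot\theta(0)\le0$. The solution is not radial, so one of these inequalities is strict. By (\ref{P}), $\dot L>0$ when $\alpha<\theta<\pi/2$. Hence $\theta>\alpha$ and $L<0$ for small negative $s$. As $s$ decreases further, $\theta$ increases and $L$ decreases, so both inequalities persist. Since $\rho$ is bounded, $\dot\theta$ stays below a negative constant as $s\to-\infty$. This contradicts $\theta<\pi/2$.

(b) By scaling, assume $E=1$. The closure of the orbit is a compact invariant set of states. Applying Proposition \ref{walls} at the points of this set where $\xi$ is smallest and largest, we get $1/C_0\le\xi^m\le C_0$. This gives $C_1$. It also shows that the states of all such solutions form a compact invariant set $\cal I$. On $\cal I$, the quantity $|\eta|+|\dot\eta|$ is bounded away from zero by (a), and $\ddot\eta$ is bounded. This gives $c_1$.

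If $c_2$ did not exist, compactness would produce a complete orbit in $\cal I$ on which, say, $\eta\ge0$. Zeros of $\eta$ are simple, so $\theta>0$ on the closure of this orbit. Also $|\theta|<\alpha$ on $\cal I$, by (a) applied in both time directions. Then (\ref{P}) bounds $\dot L$ above by a negative constant along the orbit, although $L$ is bounded.
\cvd

\section{Behavior of trajectories at high energy}\label{s3}

Let $z_i=(x_i,v_i,u_i)$, $i=0,1$, be points of a pp-wave with $u_0<u_1$. By \cite[Proposition 3.1]{CFS}, $u$ is an affine parameter on each geodesic joining them, and these geodesics correspond bijectively to the solutions of
\begin{equation}\label{bvp}
\frac{d^2x}{du^2}=\frac12\nabla_xH(x,u),\qquad x(u_0)=x_0,\quad x(u_1)=x_1 .
\end{equation}
The component $v$ is recovered from the constancy of $E_z=\langle dz/du,dz/du\rangle$. Integrating this relation gives
\begin{equation}\label{action}
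E_z=2\,\frac{v_1-v_0+{\cal J}(x)}{u_1-u_0},\qquad
{\cal J}(x)=\frac12\int_{u_0}^{u_1}\Big(\Big|\frac{dx}{du}\Big|^2+H(x,u)\Big)du .
\end{equation}

Throughout this section $H$ is as in Definition \ref{dom}, and $n$ is the degree of $f$, with $n=\infty$ if $f$ is transcendental. For the genericity theorem we must let the data vary slightly. Fix $N\ge1$ and compact intervals $I_0\subset{\rm int}\,I$, $I\subset J$. An {\em admissible sequence} consists of smooth profiles $H_j$, points $x_{0,j},x_{1,j}\in\C$ and times $u_{0,j},u_{1,j}\in I_0$ such that
\begin{equation}\label{adm}
\|H_j-H\|_{C^2(\{|x|\le\varrho_j\}\times I)}\le1,\qquad |x_{i,j}|\le N,\qquad u_{1,j}-u_{0,j}\ge1/N .
\end{equation}
The radii $\varrho_j$ depend only on $f$ and are specified in the next proof. We fix an admissible sequence; the symbols $o(\cdot)$ refer to $j\to\infty$.

\subsection{Rescaling}

Given $o_j\in\C$, $\lambda_j\in\C\setminus\{0\}$ and $S_j>0$, the substitution $x=o_j+\lambda_jw$, $s=S_ju$ transforms the equation in (\ref{bvp}) for $H_j$ into
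\begin{equation}\label{ej}
\ddot w=\nabla U_j(w,s/S_j),\qquad U_j(w,u)=\frac{H_j(o_j+\lambda_jw,u)}{2|\lambda_j|^2S_j^2}.
\end{equation}
The boundary conditions become $w(s_i)=w_{i,j}$, where $s_i=S_ju_{i,j}$ and $w_{i,j}=(x_{i,j}-o_j)/\lambda_j$.

\begin{propo}\label{rescale}
One can choose $o_j,\lambda_j,S_j,\varrho_j$ and a constant $c_*\ne0$, all depending only on $f$, so that $S_j\to\infty$, $|\lambda_j|S_j\to\infty$, and:
\begin{enumerate}
\item[(a)] $U_j$, $\nabla U_j$, $\partial_uU_j$ converge uniformly on compact subsets of $\C\times I$ to $U$, $\nabla U$, $\partial_uU$, where $U(w,u)=\re(c_*a(u)F(w))$;
\item[(b)] if $n<\infty$, then $w_{i,j}\to0$;
\item[(c)] if $n=\infty$, there are $d_j\to\infty$ with $d_j=o(S_j)$ and $w_{i,j}/d_j\to-1$, and a constant $C$ such that, for large $j$,
\[
|\nabla U_j(w,u)|\le Ce^{-\sqrt{|w|}/4}\quad\text{if }\ |\arg(-w)|\le\tfrac12,\ |w|\le\tfrac54d_j,\ u\in I.
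\]
\end{enumerate}
\end{propo}

\proof
Put $B_j=B+H_j-H$. By Definition \ref{dom}, (\ref{adm}) and integration along radii, for each $\beta>0$ there is $C_\beta$ such that, on $\{|x|\le\varrho_j\}\times I$,
\begin{equation}\label{B}
\begin{split}
|\nabla_xB_j|&\le\beta M(|x|)+C_\beta,\\
|B_j|+|\partial_uB_j|&\le\beta\int_0^{|x|}M(r)\,dr+C_\beta(1+|x|).
\end{split}
\end{equation}
If $n<\infty$, take $o_j=0$, $\lambda_j=j$, $S_j^2=j^{n-2}$ and $\varrho_j=j^2$. Then $j^{-n}f(jw)$ converges to the leading term of $f$, and (a), (b) follow from (\ref{B}).

Let $n=\infty$. The function $\log M(e^t)$ is convex, and its right derivative $\nu(t)$ tends to infinity because $f'$ is transcendental. So $\nu^{-1/3}$ is bounded and monotone on a half-line $[t_0,\infty[$. Apply the Hardy--Littlewood maximal inequality to the finite measure $-d(\nu^{-1/3})$. It shows that, for all $t$ outside a set of finite measure,
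\[
|\nu(t')^{-1/3}-\nu(t)^{-1/3}|\le|t'-t|\qquad\text{for all }t'\ge t_0 .
\]
Choose such points $t_j\to\infty$, and put $r_j=e^{t_j}$, $\nu_j=\nu(t_j)$, $M_j=M(r_j)$. For $|t|\le\nu_j^{-1/2}$ we obtain $|(\nu(t_j+t)/\nu_j)^{-1/3}-1|\le\nu_j^{-1/6}$. Hence, uniformly in this range,
\begin{equation}\label{wv}
\log\big(M(r_je^t)/M_j\big)=(1+o(1))\,\nu_jt .
\end{equation}
Since $M$ is increasing, it follows for large $j$ and $0\le y\le\nu_j$ that
\begin{equation}\label{decay}
M\big(r_j(1-y/\nu_j)\big)\le M_je^{-\frac12\min\{y,\sqrt{\nu_j}\}}\le2M_je^{-\sqrt y/2}.
\end{equation}
Taking $y=\nu_j/2$ and using $M(r)/r\to\infty$, we find
\begin{equation}\label{large}
r_j/M_j=o\big(e^{-\sqrt{\nu_j/8}}\big).
\end{equation}
Choose $o_j$ with $|o_j|=r_j$ and $|f'(o_j)|=M_j$, and set
\[
d_j=\nu_j/m,\qquad \lambda_j=o_j/d_j,\qquad S_j^2=M_j/|\lambda_j|,\qquad \varrho_j=2r_j .
\]
Then $x=o_j(1+w/d_j)$, so $w_{i,j}/d_j\to-1$. By (\ref{large}), $d_j^2/S_j^2=d_jr_j/M_j\to0$ and $r_j=o(|\lambda_j|M_j)$. In particular, $|\lambda_j|^2S_j^2=|\lambda_j|M_j\to\infty$.

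Let $g_j(w)=f'(o_j+\lambda_jw)/f'(o_j)$. By (\ref{wv}), $|g_j(w)|\le e^{m\re w+o(1)}$ locally uniformly, and $g_j(0)=1$. The theorems of Montel and Liouville give $g_j\to e^{mw}$. By (\ref{decay}) and dominated convergence,
\[
\frac{f(o_j)-f(0)}{\lambda_jf'(o_j)}=\int_{-d_j}^0g_j(w)\,dw\longrightarrow\frac1m .
\]
Therefore $f(o_j+\lambda_jw)/(\lambda_jf'(o_j))\to e^{mw}/m$ locally uniformly. Passing to a subsequence of $(t_j)$, we may assume that $\lambda_jf'(o_j)/(2m|\lambda_j|M_j)$ has a limit $c_*\neq0$. For bounded $w$, (\ref{wv}) and (\ref{decay}) give $M(|x|)=O(M_j)$ and $\int_0^{|x|}M=O(|\lambda_j|M_j)$. By (\ref{B}), the term $B_j$ does not contribute to the limits in (a). This proves (a).

Finally, let $w$ be as in (c) and $t=|w|/d_j$. Since $2\cos\frac12\ge\frac74$, we have $|1+w/d_j|^2\le1-t/2$, so $|x|\le r_j(1-t/4)$. Now use $|\nabla U_j|\le C(M(|x|)+1)/M_j$, estimate (\ref{decay}) with $y=m|w|/4$, and (\ref{large}) together with $|w|\le\nu_j/2$.
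\cvd

Next we remove the amplitude by a slowly moving coordinate
\[
q=A(u)w+D(u),\qquad u=s/S_j .
\]
If $n<\infty$, take $D=0$ and a smooth $A$ with $A^n|A|^{-2}=c_*a$. If $n=\infty$, take $A=1$ and a smooth $D$ with $e^{mD}=c_*a$. This is possible because $n\neq2$ and $a$ has no zeros. In both cases $F(q)=|A|^2c_*aF(w)$, so $W(q)=|A|^2U(w,u)$. Thus the solutions of (\ref{ej}) satisfy
\begin{equation}\label{near}
\dot q=A\dot w+o(1),\qquad \ddot q=\nabla W(q)+o(1),
\end{equation}
uniformly for bounded $(q,\dot q)$ and $u\in I$.

From now on $\zeta,E,P,\dots$ denote the functions of $(q,\dot q)$ defined in Section \ref{s2}, evaluated along solutions of (\ref{ej}). By (\ref{near}) and continuous dependence we have the following principle.

\begin{quote}
(C) Suppose that solutions of (\ref{ej}), with $j\to\infty$, have convergent states at some times $t_j$. After translating $t_j$ to $0$, they converge locally in $C^1$ to the model solution with the limit state.
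\end{quote}

The function $\hat E=|A|^2(\frac12|\dot w|^2-U_j)$ satisfies $S_j\,d\hat E/ds=\hat E\,\partial_u\log|A|^2-|A|^2\partial_uU_j$. Hence there is $C_2\ge1$, depending only on $a|_I$ and $n$, such that, uniformly on compact sets of states,
\begin{equation}\label{energy}
\hat E=E+o(1),\qquad S_j\,|d\hat E/ds|\le C_2(|E|+\rho^m)+o(1).
\end{equation}

\subsection{Motion inside the block}

We fix constants in the following order. Let $\Gamma=2\exp(C_2(C_1+3)|I|)$, where $|I|$ is the length of $I$. Choose $\Lambda>1$ so large that
\begin{equation}\label{twist}
\ell_2:=c_2(\Lambda/\Gamma)^{-\gamma}<\ell_1:=c_1\Gamma^{-\gamma}.
\end{equation}
Define $R$ by $R^m=C_0\Gamma\Lambda$. Finally, take $\eps>0$ with $\eps^m\le1/(C_0\Gamma)$; it will be decreased in Proposition \ref{legs}. The {\em block} is the compact set of states
\[
{\cal K}=\{\eps\le\xi\le R,\ \ 1/\Gamma\le E\le\Gamma\Lambda\}.
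\]

\begin{propo}\label{inside}
There is $T>0$ with the following property. Let $j$ be large, and consider a solution of (\ref{ej}) on $[s',s'']\subset S_jI$, $s'<s''$, with $\eps\le\xi\le R$ and $E(s')=h\in[1,\Lambda]$. Then:
\begin{enumerate}
\item[(a)] $h/\Gamma<E<\Gamma h$ on $[s',s'']$, so its states lie in $\cal K$;
\item[(b)] if $\xi(s'')\in\{\eps,R\}$, then $\dot\xi(s'')\ne0$.
\end{enumerate}
If moreover $s''-s'\ge T$, then:
\begin{enumerate}
\item[(c)] $|\eta|+|\dot\eta|\ge1/T$ on $[s',s'']$, and $|\dot\theta(s'')|\ge1/T$ whenever $\theta(s'')=0$ or $|\theta(s'')|\ge\alpha$;
\item[(d)] the number of zeros of $\eta$ is at most $(s''-s')/\ell_1+T$ if $h=1$, and at least $(s''-s')/\ell_2-T$ if $h=\Lambda$.
\end{enumerate}
\end{propo}

\proof
(a) By considering the first time at which the inequality fails, we may assume that the states lie in $\cal K$. There is $T_1$ such that, for large $j$, we have $\rho^m\le(C_1+1)E$ on $[s'+T_1,s''-T_1]$. Indeed, otherwise (C) would produce a model solution confined on $\R$ which violates Proposition \ref{confined}(b). On this middle interval (\ref{energy}) gives $|d\log\hat E/ds|\le C_2(C_1+3)/S_j$. On the rest of $[s',s'']$, the function $\log\hat E$ varies by $O(T_1/S_j)$. Hence $|\log(E/h)|\le C_2(C_1+3)|I|+o(1)<\log\Gamma$.

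(b) Consider the compact set of states of $\cal K$ with $\dot\xi=0$ and $\xi\in\{\eps,R\}$. By (\ref{near}), the strict inequalities of Proposition \ref{walls}(ii), (iii) hold there for (\ref{ej}) when $j$ is large. A solution with $\dot\xi(s'')=0$ would thus have $\xi\notin[\eps,R]$ just before $s''$.

(c) If this failed for arbitrarily large $T$ and $j$, then (C) would give a solution confined on a half-line which contradicts Proposition \ref{confined}(a).

(d) We use (C), (a) and Proposition \ref{confined}(b), enlarging $T_1$ if necessary. If $h=1$, each closed subinterval of $[s'+T_1,s''-T_1]$ of length $\ell_1$ contains at most one zero. Otherwise a limit solution, confined on $\R$ and with $E\le\Gamma$, would have two zeros or a double zero in an interval of this length. Likewise, if $h=\Lambda$, each open subinterval of length $\ell_2$ contains a zero, because the limit solutions have $E\ge\Lambda/\Gamma$. By (c) and the boundedness of $\ddot\eta$, the two end pieces contain a bounded number of zeros. It remains to enlarge $T$.
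\cvd

\subsection{Motion between the block and the endpoints}

We describe initial conditions on the wall $\xi=\eps$ by quadruples $p=(s,\theta,\phi,h)$. Here $s$ is the time, $\theta=\arg\zeta$, $h$ is the value of $E$, and
\[
\dot\zeta=-|\dot\zeta|e^{i(\theta+\phi)}\ \ \text{({\em outgoing} data)},\qquad
\dot\zeta=|\dot\zeta|e^{i(\theta+\phi)}\ \ \text{({\em incoming} data)}.
\]
Thus $\phi$ measures the deviation from the radial direction. Put $\delta=1/10$ and
\[
Z=[s_0,s_1+1]\times[-\alpha,\alpha]\times[-\delta,\delta]\times[1/\Gamma,\Gamma\Lambda].
\]
On $Z$ we have $\rho\le4\eps$, so $|\dot q|^2\ge1/\Gamma$ if $\eps$ is small. Since $\alpha+\delta<\pi/2$, outgoing data in $Z$ have $\dot\xi<0$ and incoming data have $\dot\xi>0$.

The next result provides a time of flight $\tau$, and an angle $\mu$ by which the endpoint is missed.

\begin{propo}\label{legs}
Let $\eps$ be small enough. There are positive numbers $\bar\tau_j=o(S_j)$ and $\delta_j\to0$ such that, for large $j$, there exist continuous functions $\tau^\pm:Z\to\,]0,\bar\tau_j[$ and $\mu^\pm:Z\to\R$ with the following properties.
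\begin{enumerate}
\item[(a)] The solution of (\ref{ej}) with outgoing data $p$ exists on $[s,s+\tau^+(p)]$, and it ends at $w_{1,j}$ if $\mu^+(p)=0$. The solution with incoming data $p$ exists on $[s-\tau^-(p),s]$, and it starts at $w_{0,j}$ if $\mu^-(p)=0$. Along these arcs, $U_j$ is bounded independently of $j$ and $p$.
\item[(b)] $\phi\,\mu^\pm(p)>0$ if $|\phi|=\delta$.
\item[(c)] $\phi\,\mu^\pm(p)>0$ if $\theta\in\{0,\alpha,-\alpha\}$ and $|\phi|\ge\delta_j$.
\end{enumerate}
\end{propo}

\proof
We treat outgoing data; the other case follows by reversing time. Below, the constants $C$ and $\sigma$ do not depend on $\eps$. The terms $o(1)$ are taken for fixed $\eps$, and are uniform on $Z$.

Put $u=s/S_j$, $w_*=w(s)$, $V=\dot w(s)$ and $d=|w_{1,j}-w_*|$. Let ${\bf e}=-w_*/|w_*|$ if $n<\infty$, and ${\bf e}=-1$ if $n=\infty$. By (\ref{near}) and Proposition \ref{rescale}, there is $\sigma>0$ such that
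\begin{equation}\label{aim}
|V|\ge2\sigma,\qquad \arg\frac V{\bf e}=\phi+o(1),\qquad \arg\frac{w_{1,j}-w_*}{\bf e}=o(1).
\end{equation}
Consider the cone $\Sigma=\{w_*+te^{i\psi}{\bf e}:\ 0\le t\le d,\ |\psi|\le2\delta\}$, on which $t=|w-w_*|$. We claim that, for large $j$,
\begin{equation}\label{k}
|\nabla U_j|\le k(t)\ \text{ on }\Sigma\times I,\qquad \int_0^dk(t)\,dt\le K(\eps),
\end{equation}
where $k$ and $K$ do not depend on $j$, and $K(\eps)\to0$ as $\eps\to0$.

If $n<\infty$, then $d\le C\eps^\kappa$, and $|w|\le C\eps^\kappa$ on $\Sigma$. So we may take $k=C\eps^{\kappa(n-1)}$. If $n=\infty$, then $|w_*-\log\eps|\le C$. For small $\eps$ and large $j$, the cone $\Sigma$ therefore lies in the region of Proposition \ref{rescale}(c), and $-\re w\ge\frac12(|\log\eps|+t)$ on it. So we may take $k(t)=C\exp(-\frac16\sqrt{|\log\eps|+t})$. This proves (\ref{k}).

As long as $|\dot w-V|\le\delta|V|/4$ and $t\le d$, the solution stays in $\Sigma$ and $\dot t\ge|V|/2\ge\sigma$. The elapsed time is at most $d/\sigma=o(S_j)$, so the original parameter $u$ stays in $I$. By (\ref{k}),
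\[
|\dot w-V|\le K(\eps)/\sigma<\delta|V|/4
\]
if $\eps$ is small. Hence these estimates persist until $t$ reaches the value $d$. This happens transversally, at a time $s+\tau^+(p)$ with $\tau^+\le d/\sigma$. Define
\[
\mu^+(p)=\arg\frac{w(s+\tau^+(p))-w_*}{w_{1,j}-w_*}.
\]
The functions $\tau^+$ and $\mu^+$ are continuous, and (\ref{k}) bounds $U_j$ on $\Sigma\times I$. So (a) holds. By (\ref{aim}), $|\mu^+-\phi|\le\arcsin(\delta/4)+o(1)<\delta$, which gives (b).

To prove (c), let $\theta\in\{0,\pm\alpha\}$. Then the line $w_*+\R{\bf e}$ is an axis of symmetry of $U(\cdot,u)$. Let $Y=\im((w-w_*)/{\bf e})$ be the signed distance from it. The component of $\nabla U(w,u)$ normal to this line vanishes where $Y=0$. On $\Sigma$, the Hessian of $U$ is bounded by $C\eps^{\kappa(n-2)}$ if $n<\infty$, and by $Ce^{m\re w}$ if $n=\infty$. After enlarging the constant in $k$, we conclude that the normal component is at most $k(t)|Y|/t$ on $\Sigma$. Moreover,
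\[
\int_s^{s+\tau^+}\big|\nabla U_j(w(s'),s'/S_j)-\nabla U(w(s'),u)\big|\,ds'=o(1).
\]
Indeed, for fixed $t_*$ the part of the arc with $t\le t_*$ has bounded duration, and there the integrand tends to zero uniformly. If $n<\infty$, this part is the whole arc for large $t_*$. If $n=\infty$, the rest contributes at most $C\int_{t_*}^\infty k$, which tends to zero as $t_*\to\infty$.

Let $y$ be the maximum of $|\dot Y|$ on the arc. Then $|Y|\le yt/\sigma$, and so, for small $\eps$,
\[
|\dot Y-\dot Y(s)|\le yK(\eps)/\sigma^2+o(1)\le y/4+o(1).
\]
It follows that $|\dot Y-\dot Y(s)|\le|\dot Y(s)|/3+o(1)$, where $\dot Y(s)=|V|(\sin\phi+o(1))$. Fix $c\in\,]0,\delta]$ and suppose $|\phi|\ge c$. For large $j$, the derivative $\dot Y$ has the sign of $\phi$ and satisfies $|\dot Y|\ge\frac14|\dot w|\sin c$ along the whole arc. So the chord $w(s+\tau^+)-w_*$ makes with $\bf e$ an angle which has the sign of $\phi$ and modulus at least $\frac14\sin c$. By (\ref{aim}), $\phi\mu^+>0$ for large $j$. Letting $c$ tend to zero slowly with $j$ gives $\delta_j$.
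\cvd

\section{Connecting geodesics}\label{s4}

\subsection{Existence and multiplicity}\label{s41}

We use the Leray--Schauder continuation principle \cite{LS} (see also \cite{Br}) in the following form. {\em Let $Q\subset\R^3$ be a product of three compact intervals, and let $\Psi:Q\times[1,\Lambda]\to\R^3$ be continuous. Suppose that, for $i=1,2,3$, the component $\Psi_i$ is negative where the $i$-th coordinate is minimal and positive where it is maximal. Then $\Psi^{-1}(0)$ contains a compact connected set which meets both $Q\times\{1\}$ and $Q\times\{\Lambda\}$.} The sign conditions ensure that each $\Psi(\cdot,h)$ has no zero on $\partial Q$ and has degree one.

\begin{propo}\label{shoot}
Let $H$ have a dominant vacuum profile, and take an admissible sequence. For all large $j$, problem (\ref{bvp}) with data $H_j,x_{i,j},u_{i,j}$ has a solution. These solutions can be chosen so that their actions $\cal J$ tend to $+\infty$.
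\end{propo}

\proof
Fix $\eps$ as in Proposition \ref{legs}, and let $j$ be large. Recall that $s_1-s_0\ge S_j/N$, while $\bar\tau_j=o(S_j)$. Put
\[
Q=[s_0,s_0+\bar\tau_j]\times[0,\alpha]\times[-\delta,\delta].
\]

{\em Step 1: the delay of arrival.}
For $p=(s,\theta,\phi,h)\in Q\times[1,\Lambda]$, follow forward the solution with incoming data $p$. Let $s^*>s$ be the first time at which $\xi\in\{\eps,R\}$, and put $s^*=s_1+1$ if there is no such time before $s_1+1$. By Proposition \ref{inside}(a), the solution exists on $[s,s^*]$ and its states lie in $\cal K$.

Say that $p$ {\em returns} if $s^*<s_1+1$ and $\xi(s^*)=\eps$. By Proposition \ref{inside}(b), the returning $p$ form a relatively open set. On this set, the outgoing data $p^*=(s^*,\theta^*,\phi^*,h^*)$ at time $s^*$, normalized by $|\theta^*+\phi^*|<\pi/2$, depend continuously on $p$. Let $\hat p\in Z$ be obtained from $p^*$ by replacing $\theta^*$ and $\phi^*$ with the nearest points of $[-\alpha,\alpha]$ and $[-\delta,\delta]$. Define
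\[
G(p)=\begin{cases}\min\{1,\ s^*+\tau^+(\hat p)-s_1\}&\text{if $p$ returns},\\ 1&\text{otherwise.}\end{cases}
\]
This function is continuous. Indeed, leaving through $\xi=R$ before time $s_1+1$ is also an open condition, by Proposition \ref{inside}(b). If $s^*(p)=s_1+1$, then for nearby data $s^*$ is close to $s_1+1$, and so $G$ is close to $1$.

{\em Step 2: a continuum of solutions with the correct timing.}
Suppose that $\mu^-(p)=0$ and $\theta\in\{0,\alpha\}$. By Proposition \ref{legs}(c), $|\phi|<\delta_j$. By (C), the solution is then close to a radial model solution. If $\theta=0$, the latter crosses from $\xi=\eps$ to $\xi=R$ in bounded time with $\dot\xi>0$, so $G(p)=1$. If $\theta=\alpha$, it turns back at $\rho^m=h<R^m$ and recrosses $\xi=\eps$ transversally in bounded time. Then $G(p)\le s_0+2\bar\tau_j+O(1)-s_1<0$.

By compactness and Proposition \ref{legs}(b), for a sufficiently large constant $K_j$ the map
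\[
\Psi(p)=\Big(s-\tau^-(p)-s_0,\ \ K_j\big(\theta-\tfrac\alpha2\big)|\mu^-(p)|-G(p),\ \ \mu^-(p)\Big)
\]
satisfies the sign conditions of the continuation principle. We obtain a compact connected set $\cal C$, containing points with $h=1$ and with $h=\Lambda$, on which
\begin{equation}\label{timing}
\mu^-(p)=0,\qquad s-\tau^-(p)=s_0,\qquad p\text{ returns},\qquad s^*+\tau^+(\hat p)=s_1 .
\end{equation}
Each of the corresponding solutions extends backward to time $s_0$, and $w(s_0)=w_{0,j}$. Moreover, $s_1-s_0-2\bar\tau_j\le s^*-s\le s_1-s_0$, so Proposition \ref{inside}(c), (d) apply on $[s,s^*]$.

{\em Step 3: hitting the second point.}
For $p\in{\cal C}$, let $\omega$ be a continuous argument of $\dot\eta+i\eta\ne0$ on $[s,s^*]$. Since $\eta(s)\ge0$, we may normalize it by $\omega(s)\in[0,\pi]$. Then $\Omega(p)=\omega(s^*)$ is continuous on $\cal C$. At each zero of $\eta$ we have $\dot\omega=1$. Thus $\Omega/\pi$ differs by at most one from the number of zeros of $\eta$ in $[s,s^*]$.

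By Proposition \ref{inside}(d) and (\ref{twist}), the interval $\Omega({\cal C})$ has length at least
\[
\pi(s_1-s_0)\Big(\frac1{\ell_2}-\frac1{\ell_1}\Big)-o(S_j)>2\pi .
\]
So it contains an even and an odd multiple of $\pi$. In other words, $\cal C$ contains a point with $\theta^*=0$, $\phi^*<0$ and a point with $\theta^*=0$, $\phi^*>0$.

Consider the continuous function $p\mapsto\mu^+(\hat p)$ on $\cal C$. We claim that it is non-zero, with the sign of $\phi^*$, in each of the cases
\[
|\phi^*|\ge\delta,\qquad \theta^*=0,\qquad |\theta^*|\ge\alpha .
\]
The first case is Proposition \ref{legs}(b). In the other two, Proposition \ref{inside}(c) gives $1/T\le|\dot\theta(s^*)|=|\dot\zeta/\zeta|\,|\sin\phi^*|$. As $\dot\zeta/\zeta$ is bounded on $\cal K$, we get $|\phi^*|>\delta_j$ for large $j$, and Proposition \ref{legs}(c) applies.

Hence $\mu^+(\hat p)$ takes both signs on $\cal C$, and it vanishes at some $p\in\cal C$. By the claim, $|\phi^*|<\delta$ and $|\theta^*|<\alpha$ at this point, that is, $\hat p=p^*$. Proposition \ref{legs}(a) and (\ref{timing}) now show that the solution extends to time $s_1$, with $w(s_1)=w_{1,j}$. It therefore solves (\ref{bvp}).

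{\em Step 4: the action.}
For this solution,
\[
{\cal J}=|\lambda_j|^2S_j\int_{s_0}^{s_1}\big(\tfrac12|\dot w|^2+U_j\big)\,ds .
\]
By Proposition \ref{legs}(a), the intervals $[s_0,s]$ and $[s^*,s_1]$ contribute at least $-o(S_j)$ to the integral. On $[s,s^*]$, by (\ref{near}) and (\ref{P}), the integrand equals
\[
|A|^{-2}(E+2W)+o(1)=|A|^{-2}\Big(\frac{m-2\kappa}{m+2\kappa}\,E+\frac{2}{m+2\kappa}\,\re\dot P\Big)+o(1).
\]
The function $P$ is bounded on $\cal K$, and $d|A|^{-2}/ds=O(1/S_j)$. Integrating by parts, we see that the term with $\dot P$ contributes $O(1)$. Since $m>2\kappa$ and $E\ge1/\Gamma$, we conclude that ${\cal J}\ge c|\lambda_j|^2S_j^2$ with $c>0$ independent of $j$. This tends to $+\infty$ by Proposition \ref{rescale}.
\cvd

\begin{theo}\label{main}
Let a pp-wave have a dominant vacuum profile on $J$. Then any two points $z_0=(x_0,v_0,u_0)$ and $z_1=(x_1,v_1,u_1)$ with $u_0,u_1\in J$ are joined by a geodesic. If $u_0\ne u_1$, they are joined by infinitely many spacelike geodesics, on which $E_z$ is unbounded above.

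In particular, the wave is geodesically connected if $J=\R$.
\end{theo}

\proof
If $u_0=u_1$, the straight segment from $z_0$ to $z_1$ is a geodesic. Otherwise assume $u_0<u_1$, and apply Proposition \ref{shoot} to the constant sequence $H_j=H$, $x_{i,j}=x_i$, $u_{i,j}=u_i$. By (\ref{action}), the resulting geodesics have $E_z\to+\infty$.
\cvd

\subsection{Causal character}\label{s42}

The multiplicity of timelike geodesics, proved in \cite[Theorem 4.10]{CFS} under (\ref{old}) and for non-contractible $\mo$, also holds in our setting.

\begin{coro}\label{timelike}
Under the hypotheses of Theorem \ref{main}, let $u_0<u_1$. The number of timelike geodesics from $z_0$ to $(x_1,v,u_1)$ tends to infinity as $v\to-\infty$.
\end{coro}

\proof
Problem (\ref{bvp}) does not involve $v$, and it has infinitely many solutions. By (\ref{action}), a solution $x$ gives a timelike geodesic whenever $v<v_0-{\cal J}(x)$.
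\cvd

On the other hand, the Avez--Seifert property of \cite[Theorem 4.7]{CFS} does not extend.

\begin{ex}{\em
Let $H=\re x^n$ with $n\ge3$, and take $z_0=(0,0,0)$ and $z_1=(0,v_1,1)$ with $v_1>0$. Taking the scalar product of the equation in (\ref{bvp}) with $x$ and integrating, we find that every solution has ${\cal J}=(\frac12-\frac1n)\int_0^1|dx/du|^2du\ge0$. So all the connecting geodesics are spacelike. However, the action of the curve $x(u)=te^{i\pi/n}\sin\pi u$ tends to $-\infty$ as $t\to+\infty$. Choosing $v(u)$ so that $E_z$ is constant, we obtain from (\ref{action}) a timelike curve from $z_0$ to $z_1$.}
\end{ex}

\subsection{Application to gravitational waves}\label{s43}

For vacuum waves independent of $u$ we obtain a complete answer, with no assumption on the growth of $H$.

\begin{theo}\label{class}
Let $\m$ be a four-dimensional Ricci flat PFW with $\mo$ complete and $H$ independent of $u$. Exactly one of the following cases occurs.
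\begin{enumerate}
\item[(1)] $\m$ is flat. Then it is geodesically connected.
\item[(2)] $\m$ is a non-flat plane wave: $\mo=\C$ and, after a Euclidean motion, $H=R_0\re x^2+{\rm const}$ with $R_0>0$. Then two points fail to be joined by a geodesic exactly when, for some integer $k\ge1$,
\[
R_0(u_1-u_0)^2=k^2\pi^2\quad\text{and}\quad \im x_1\ne(-1)^k\im x_0 .
\]
\item[(3)] $\m$ is neither flat nor a plane wave. Then it is geodesically connected, and any two points with $u_0\ne u_1$ are joined by infinitely many spacelike geodesics.
\end{enumerate}
\end{theo}

\proof
By \cite[Proposition 2.1]{CFS}, the surface $\mo$ is flat and $H$ is harmonic. So the universal cover of $\mo$ is $\C$, and $H$ lifts to $\re f$ with $f$ entire. Geodesics of the cover project to geodesics with the same $E_z$, and points on one front of the cover are joined by a segment.

If $f$ is affine, the metric is flat and the force in (\ref{bvp}) is constant, so the problem is always solvable. If $f$ has degree two, every deck transformation fixes the unique critical point of $\re f$. Hence $\mo=\C$, and $H$ has the form stated in (2). The equation in (\ref{bvp}) becomes $d^2x/du^2=R_0\bar x$, and (2) follows by integrating it. In all other cases the curvature, which is given by the Hessian of $H$, is not parallel along the fronts. So $\m$ is neither flat nor a plane wave, and Theorem \ref{main} applies to the cover with $a=1$ and $B=0$.
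\cvd

For polynomial profiles, the lower order coefficients may depend on $u$ in any way.

\begin{coro}\label{poly}
Let $H(x,u)=\re\sum_{k=0}^na_k(u)x^k$ with $n\ge3$ and smooth coefficients $a_k:\R\to\C$. If $u_0<u_1$ and $a_n$ has no zero in $[u_0,u_1]$, then each point of the front $u=u_0$ is joined to each point of the front $u=u_1$ by infinitely many spacelike geodesics.
\end{coro}

\proof
Apply Theorem \ref{main} with $f=x^n$ and $a=a_n$, on an open interval containing $[u_0,u_1]$ on which $a_n\ne0$.
\cvd

Finally, we allow arbitrary dependence on both $x$ and $u$. Fix a smooth function $H_*$ on $\C\times\R$, and let $\cal X$ be the set of smooth $H$ with $\Delta_xH=\Delta_xH_*$. These are the profiles of all pp-waves with a given Ricci tensor, and $H_*=0$ gives all the gravitational ones. With the topology of $C^\infty$ convergence on compact sets, $\cal X$ is completely metrizable.

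\begin{theo}\label{generic}
There is a dense $G_\delta$ subset of $\cal X$ whose pp-waves are geodesically connected, with infinitely many spacelike geodesics between any two points on different fronts.
\end{theo}

\proof
First, the waves with a dominant vacuum profile on $\R$ are dense in $\cal X$. Indeed, given $H\in\cal X$, define an entire function $f$ by $f'(x)=\sum_{k\ge1}(x/k)^{n_k}$. If the integers $n_k$ increase fast enough, then for $r\ge2$
\[
M(r)\ge r\max\{|\nabla_xH|+|\nabla_x\partial_uH|:\ |x|\le r,\ |u|\le r\}.
\]
So $H+t\re f\in\cal X$ satisfies Definition \ref{dom} for each real $t\ne0$, and it tends to $H$ as $t\to0$.

For an integer $N\ge1$, let ${\cal X}_N$ be the set of $H\in\cal X$ such that (\ref{bvp}) has a solution with ${\cal J}>N$ whenever $|x_i|\le N$, $|u_i|\le N$ and $u_1-u_0\ge1/N$. We claim that every $H\in\cal X$ with a dominant vacuum profile on $\R$ is an interior point of ${\cal X}_N$. Take $I_0=[-N,N]$ and $I=[-N-1,N+1]$. For each $j$, the first condition in (\ref{adm}) defines a neighborhood of $H$. If the claim failed, this neighborhood would contain some $H_j\notin{\cal X}_N$. Together with boundary data for which $H_j$ has no solution with ${\cal J}>N$, these profiles would form an admissible sequence contradicting Proposition \ref{shoot}.

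Thus $\bigcap_N{\rm int}\,{\cal X}_N$ is a dense $G_\delta$ set. By (\ref{action}), its elements have the required property.
\cvd

\begin{rema}{\em
Plane waves are geodesically complete, while gravitational pp-waves with a polynomial profile of degree at least three are incomplete \cite{FS2}. Hence, by Theorem \ref{class}, a non-flat gravitational pp-wave with a $u$-independent polynomial profile is geodesically connected if and only if it is geodesically {\em incomplete}.

Beyond polynomials the picture changes. The complete non-plane waves of \cite[Theorem 1.1]{Ca1} are independent of $u$, so they are geodesically connected. It is also shown in \cite{Ca1} that completeness is Baire generic among gravitational pp-waves. By Theorem \ref{generic}, a generic gravitational pp-wave is therefore both complete and geodesically connected.}
\end{rema}

The last example shows that the dimension and the condition on $a$ both matter.

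\begin{ex}\label{sharp}{\em
(1) On $\mo=\C\times\R$, with coordinates $(x,y)$, the function $H=\re x^3+\frac12|x|^2-y^2$ is harmonic and not quadratic. The coordinate $y$ obeys $d^2y/du^2=-y$. So no geodesic joins a point with $y=0$, $u=0$ to a point with $y\ne0$, $u=\pi$. Thus Theorem \ref{class} is false in dimension five.

(2) Let $H=a(u)\re x^3+\re x^2$, where $a$ is smooth, vanishes on $[0,\pi]$ and is positive elsewhere. This gravitational pp-wave is not a plane wave, but it coincides with one for $0\le u\le\pi$. By the computation in Theorem \ref{class}(2), it is not geodesically connected.

We do not know whether the conclusion of Corollary \ref{poly} still holds when $a_n$ has zeros in $[u_0,u_1]$ without vanishing identically there.}
\end{ex}

\end{document}
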